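# A cone proof of the Mihăilescu–Rădulescu eigenvalue theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mihăilescu and Rădulescu proved that every small $\lambda>0$ is a Dirichlet eigenvalue of $-\Delta_{p(x)}u=\lambda|u|^{q(x)-2}u$ when $q$ is subcritical and $\min q<\min p<\max q$. We give a short proof that uses no critical point theory and no variable exponent Sobolev embedding theorem. We minimize the energy under the constraint $|u|\le R$, and one comparison with the cone $R-|x|$ shows that the constraint is inactive. The proof needs no subcriticality, no continuity of the exponents and no boundary regularity. It also gives an explicit interval of eigenvalues that does not depend on $p$.

## 1. The theorem and earlier proofs

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a nonempty bounded open set. Let $p,q$ be bounded measurable functions on $\Omega$ with $p^->1$ and $q^->1$. The superscripts $-$ and $+$ denote the essential infimum and supremum. We usually write $p,q$ for $p(x),q(x)$, and all integrals are over $\Omega$.

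As in [8], let $E=W_0^{1,p(x)}(\Omega)$ be the completion of $C_c^\infty(\Omega)$ in the norm
$$\|v\|=\inf\Big\{\mu>0:\ \int|\nabla v/\mu|^{p}\le1\Big\}.$$
A number $\lambda$ is an *eigenvalue* if some $u\in E\setminus\{0\}$ satisfies
$$\int|\nabla u|^{p-2}\nabla u\cdot\nabla v=\lambda\int|u|^{q-2}uv\qquad\text{for all }v\in E.\tag{1}$$
The associated energy is
$$J(v)=\int\frac{|\nabla v|^{p}}{p}-\lambda\int\frac{|v|^{q}}{q}.$$

**Theorem A** (Mihăilescu–Rădulescu [8]). *Let $N\ge3$, let $\Omega$ be a smooth bounded domain, and let $p,q\in C(\overline\Omega)$ satisfy*
$$1<q^-<p^-<q^+,\qquad p^+<N,\qquad q<\frac{Np}{N-p}\ \text{ on }\overline\Omega.$$
*Then there is $\lambda^\star>0$ such that every $\lambda\in(0,\lambda^\star)$ is an eigenvalue.*

### Earlier proofs

The proof in [8] shows that $J$ is positive on a small sphere of $E$ and negative somewhere inside it. Ekeland's principle gives a Palais–Smale sequence. A subsequence converges, by the compact embedding $E\hookrightarrow L^{q(x)}(\Omega)$ and the $(S_+)$ property of the $p(x)$-Laplacian. Marcos and Soninhekpon [7] follow the same route for a weighted problem.

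The simplest earlier argument I know minimizes $J$ directly on a closed ball of $E$, or on a sublevel set of the gradient energy, using weak lower semicontinuity. See Ricceri [9] for the abstract principle, Fan [5] for $p(x)$-Laplacian eigenvalue problems, and the proof of [1, Theorem 3.8] for a fractional version.

That argument avoids Ekeland's principle and $(S_+)$, but it still uses the variable exponent Sobolev theorem twice. Compactness of $E\hookrightarrow L^{q(x)}$ gives the minimizer, and boundedness of this embedding keeps the minimizer off the boundary of the ball.

For related problems with supercritical growth, one usually truncates the nonlinearity and then proves an $L^\infty$ bound. Available tools are De Giorgi iteration [11] and Fan's estimate for the solution of $-\Delta_{p(x)}z=\text{const}$ [4, Lemma 2.1]. Both rest on Sobolev inequalities.

### What is new

We replace the embedding theorem by the following observation:

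> If $|\nabla\psi|=1$, then $|\nabla\psi|^{p(x)-2}\nabla\psi=\nabla\psi$. Hence the cone $\psi=R-|x|$ satisfies $-\Delta_{p(x)}\psi=(N-1)/|x|$ for every exponent $p$, however rough.

It leads to a stronger statement.

**Theorem B.** *Assume only that $q^-<p^-$, and let $d=\operatorname{diam}\Omega$. Then every $\lambda$ with*
$$0<\lambda<\lambda^\star:=\frac{N-1}{\max\{d^{\,q^-},d^{\,q^+}\}}$$
*is an eigenvalue, with a bounded nonnegative eigenfunction.*

Theorem A is a special case. To my knowledge, the proof by a cone and the threshold independent of $p$ are new.

Several ingredients are old. Cutting a minimizer with a supersolution is the variational form of Perron's method; see [10, Chapter I]. Comparison with cones is familiar from the $\infty$-Laplacian [2]. Barriers built from distance functions have been used for the $p(x)$-Laplacian with $p\in C^1$, where terms containing $\nabla p$ must be estimated; see, for example, [3]. The test function showing that the minimum is negative is the usual one, used also in [8].

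## 2. Proof of Theorem B

We use three routine properties of $E$. None involves $q$, and all are verified in Section 3.

* **(a)** $E\subset W_0^{1,1}(\Omega)$ continuously. A sequence in $E$ with $\int|\nabla v_n|^p$ bounded has a subsequence converging weakly in $E$ and a.e. to some $v\in E$.
* **(b)** For $u\in E$, the left side of (1) is continuous in $v\in E$. The functional $\int|\nabla v|^p/p$ is sequentially weakly lower semicontinuous.
* **(c)** If $v\in E$ and $h\ge0$ is smooth with bounded gradient, then $(v-h)_+\in E$. In particular $|v|=2v_+-v\in E$.

Fix $0<\lambda<\lambda^\star$, and choose $R>d$ so close to $d$ that $\lambda R^{q}<N-1$ a.e. Place the origin outside $\overline\Omega$, at a distance $\delta\in(0,R-d)$ from it. Then $\delta\le|x|<R$ on $\overline\Omega$. The cone $\psi(x)=R-|x|$ is smooth near $\overline\Omega$, and a.e. in $\Omega$
$$0<\psi\le R-\delta,\qquad|\nabla\psi|=1,\qquad-\Delta\psi=\frac{N-1}{|x|}>\lambda R^{q-1}.\tag{2}$$

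**Step 1: minimize $J$ on $K=\{v\in E:|v|\le R\text{ a.e.}\}$.** For $v\in K$, the integrand $|v|^q/q$ is bounded by a fixed constant. So $J$ is bounded below on $K$, and (a) applies to a minimizing sequence. By (b) and bounded convergence, the limit $u\in K$ is a minimizer. Replacing $u$ by $|u|$, we may assume $u\ge0$.

Take $s\in(q^-,p^-)$ and $\varphi\in C_c^\infty(\Omega)$ that is not a.e. zero on $\{q<s\}$. There are $C,c>0$ such that, for small $t>0$, we have $t\varphi\in K$ and
$$J(t\varphi)\le Ct^{p^-}-ct^{s}<0.$$
Hence $u\neq0$.

**Step 2: the minimizer lies below the cone.** Put $w=(u-\psi)_+\in E$, so that $u-w=\min\{u,\psi\}\in K$. On $\{u>\psi\}$ we have
$$\frac{|\nabla u|^p-|\nabla\psi|^p}{p}\ge\nabla\psi\cdot\nabla w,\qquad\frac{u^q-\psi^q}{q}\le R^{q-1}w.$$
The first is the tangent inequality for the convex function $|\xi|^p/p$ at the unit vector $\nabla\psi$. The second is the mean value theorem. Off this set, $w$ and $\nabla w$ vanish a.e. Since $w\in W_0^{1,1}(\Omega)$, we may integrate by parts:
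$$0\ \ge\ J(u)-J(u-w)\ \ge\ \int\big(\nabla\psi\cdot\nabla w-\lambda R^{q-1}w\big)\ =\ \int\big(-\Delta\psi-\lambda R^{q-1}\big)\,w.\tag{3}$$
The last bracket is positive by (2), so $w=0$. Thus $0\le u\le\psi\le R-\delta$.

**Step 3: differentiate.** Let $v\in C_c^\infty(\Omega)$. By Step 2, $u+tv\in K$ for small $|t|$, so $t\mapsto J(u+tv)$ has a local minimum at $0$. The $t$-derivative of the integrand is dominated by a multiple of $1+|\nabla u|^p$. Differentiating under the integral gives (1) for this $v$.

Both sides of (1) are continuous in $v\in E$, by (a), (b) and the boundedness of $u$. By density, (1) holds for all $v\in E$. ∎

## 3. Verification of the routine properties

Besides basic calculus in $W^{1,1}_0(\Omega)$, we quote two standard results.

* $L^{p(x)}(\Omega)$ is a reflexive Banach space when $1<p^-\le p^+<\infty$ (Kováčik–Rákosník [6]).
* For bounded open $\Omega$, a sequence in $W_0^{1,1}(\Omega)$ with gradients bounded in $L^1$ has a subsequence converging in $L^1(\Omega)$ (Rellich's theorem).

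The definition of the norm gives $\|v\|\le\max\{1,\int|\nabla v|^p\}$, and also $\int|\nabla v|^p\le1$ when $\|v\|\le1$.

**(a)** Since $|\xi|\le1+|\xi|^p$, we have $\|\nabla v\|_{L^1}\le(|\Omega|+1)\|v\|$. So $E\subset W_0^{1,1}(\Omega)$ continuously. The gradient identifies $E$ with a closed subspace of $L^{p(x)}(\Omega)^N$, so $E$ is reflexive. By reflexivity and Rellich's theorem, a bounded sequence has a subsequence converging weakly in $E$, in $L^1$ and a.e., to the same limit.

**(b)** The inequality $|\xi|^{p-1}|\eta|\le|\xi|^p+|\eta|^p$ bounds the left side of (1) on $\{\|v\|\le1\}$. If $u_n\rightharpoonup u$, convexity then gives
$$\int\frac{|\nabla u_n|^p}{p}-\int\frac{|\nabla u|^p}{p}\ \ge\ \int|\nabla u|^{p-2}\nabla u\cdot\nabla(u_n-u)\ \longrightarrow\ 0.$$

**(c)** Take $v_n\in C_c^\infty(\Omega)$ with $v_n\to v$ in $E$. Each $z_n=(v_n-h)_+$ is Lipschitz with compact support in $\Omega$. It lies in $E$, because the gradients of its mollifications converge boundedly a.e. Moreover $|\nabla z_n|\le|\nabla v_n|+|\nabla h|$, and $z_n\to(v-h)_+$ in $L^1$. By (a), this limit belongs to $E$. ∎

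## 4. Comparison with the earlier proofs

All three proofs below use reflexivity, convexity and a test function of negative energy. They differ as follows.

| | Original proof [8] | Minimizing on a ball of $E$ | This proof |
|---|---|---|---|
| Ekeland's principle and $(S_+)$ | used | not used | not used |
| Sobolev inequality | used | used | not used |
| Compactness needed | in $L^{q(x)}$ | in $L^{q(x)}$ | in $L^1$ |
| Limit in the $q$-term | theory of $L^{q(x)}$ | theory of $L^{q(x)}$ | bounded convergence |
| Why the constraint is inactive | embedding estimate on a sphere | embedding estimate on a sphere | truncation (c) and line (3) |

Minimization on a ball of $E$ is also short to write down once the compact embedding $E\hookrightarrow L^{q(x)}$ is quoted, but that theorem carries its analytic work. To prove the embedding, one covers $\overline\Omega$ by finitely many patches on which $\sup q$ is below the Sobolev exponent of $\inf p$. One then applies the Sobolev and Rellich–Kondrachov theorems on each patch and reassembles the variable exponent norms. The present proof does without this whole layer. It also needs no regularity theorem, iteration or auxiliary boundary value problem in its place.

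The embedding is not being used in disguise, since Theorem B covers cases in which it is false. Take $N=3$ and $p\equiv2$, with $q=3/2$ on one ball in $\Omega$ and $q=7$ on another, centered at $x_0$. For nonzero $\varphi\in C_c^\infty(\mathbb R^3)$ and small $\varepsilon$, the functions
$$\varphi_\varepsilon(x)=\varepsilon^{-1/2}\varphi\big((x-x_0)/\varepsilon\big)$$
have constant norm in $E$, while $\int|\varphi_\varepsilon|^7$ is a positive multiple of $\varepsilon^{-1/2}$. So $J$ is unbounded below on every ball of $E$ centered at $0$, and both earlier arguments fail. Section 2 applies unchanged.

**Remark.** The hypothesis $q^-<p^-$ was used only to show that $u\ne0$. By taking $\varphi\in C_c^\infty(U)$ in Step 1, it can be weakened to $\operatorname{ess\,inf}_Uq<\operatorname{ess\,inf}_Up$ for some nonempty open $U\subset\Omega$. For continuous exponents, it is therefore enough that $q(x_0)<p(x_0)$ at one point $x_0\in\Omega$.
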